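\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{theorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\divis}{\operatorname{div}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\GG{{\mathbb G}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\cB{{\mathcal B}}
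\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\cS{{\mathcal S}}
\def\cY{{\mathcal Y}}
\def\fb{{\mathfrak b}}
\def\fg{{\mathfrak g}}
\def\fl{{\mathfrak l}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\fp{{\mathfrak p}}
\def\fu{{\mathfrak u}}
\def\ov{\overline}

\title{Log canonical centres, Frobenius splitting and Harder--Narasimhan strata over an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the singularities of the closures of all Harder--Narasimhan strata in the stack of principal bundles on an elliptic curve. These strata are the basic families of symplectic leaves of the elliptic Poisson structures. Over $\CC$, for every reductive group, we prove that the closures of the unstable strata are exactly the log canonical centres of one theta boundary. Hence they are Du Bois, although in general they are neither normal nor Cohen--Macaulay. On an ordinary curve in odd characteristic, for $\GL_r$ and for all simply connected groups, we prove that they are compatibly Frobenius split. As an application, every Feigin--Odesskii projective space is a log Calabi--Yau pair, and we obtain cohomology vanishing and a formula for the Hilbert functions of the closures of its strata.
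\end{abstract}

\section{Introduction}

The elliptic Poisson structures of Feigin and Odesskii \cite{FO} live on spaces which map smoothly to the stack $\Bun_G$ of principal bundles on an elliptic curve $C$. Their symplectic leaves are the components of the fibers of this map. Hua and Polishchuk explained this by means of Lagrangian structures \cite{HP1}. In \cite{HP2} they classified the leaves in the regular part of $M(E,D)=\PP\Hom(E,E(D))$, which is the preimage of the semistable locus. The complement is stratified by Harder--Narasimhan (HN) type, and each stratum is a family of leaves. The subject of this paper is the geometry of the closures of these strata.

The trigonometric counterpart of this question has a well-known answer. For the standard Poisson structure on a flag variety, the closures of the torus orbits of leaves are the projected Richardson varieties. They are the subvarieties compatible with one Frobenius splitting \cite{KLS}, in the same way as Schubert varieties are compatibly split \cite{MR}. For vector bundles on $\PP^1$ the closures of the HN strata are normal and Cohen--Macaulay \cite{LLV}; see also \cite{Li}.

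In genus one, Friedman and Morgan \cite{FM2} proved that the closure of a stratum is a union of strata. As far as we know, the singularities of these closures had been analyzed only in special cases. In rank two one gets the secant varieties of elliptic normal curves \cite{BH,ENP}. Along subregular bundles the unstable locus was described in \cite{HS,GS}, and in \cite{Da} it occurs as the special fiber of a simultaneous log resolution. Normality, the Cohen--Macaulay property and rationality of singularities all fail in general (Section \ref{sec:examples}). Our main result says what holds in their place.

\begin{theorem*}
Let $C$ be an elliptic curve over an algebraically closed field $k$, and let $G$ be a connected reductive group.
\begin{enumerate}
\item[(1)] Let $k=\CC$. Every component $\cB$ of $\Bun_G$ carries a $\QQ$-divisor $\Delta$, equal to half of an average of adjoint theta divisors, such that $(\cB,\Delta)$ is log canonical and its log canonical centres are exactly the closures of the unstable HN strata. Every reduced closed union of strata has Du Bois singularities, and the scheme-theoretic intersection of two such unions is reduced.
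\item[(2)] Let $\operatorname{char}k=p>2$, let $C$ be ordinary, and let $G$ be simply connected semisimple or $\GL_r$. Then every affine scheme smooth over $\Bun_G$ has a Frobenius splitting compatible with the preimages of the closures of all HN strata.
\item[(3)] Let $X=\PP\Ext^1(V_1,V_0)$ be a Feigin--Odesskii space. If $k=\CC$, then $(X,\Delta)$ is log canonical and $K_X+\Delta\sim_\QQ0$. If $p>2$ and $C$ is ordinary, then $X$ is Frobenius split compatibly with all closed unions of strata. In both cases every reduced closed union of strata $Z\subset X$ satisfies
\[
H^i(X,I_Z(m))=H^i(Z,\cO_Z(m))=0\qquad(i>0,\ m>0).
\]
\end{enumerate}
\end{theorem*}

Part (1) is Theorem \ref{thm:lc} together with Corollary \ref{cor:DB}, part (2) is Theorem \ref{thm:split}, and part (3) is Theorem \ref{thm:FO}. The spaces in (3) include all $q_{n,k}$ and all $M(E,D)$. We also express the Hilbert function of $Z$ through smooth flag Quot schemes (Proposition \ref{prop:quot}).

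The proofs rest on a consequence of the triviality of $\omega_C$: on the stack of parabolic reductions, the theta line bundle is the square of the relative canonical bundle. In characteristic zero this makes the log discrepancy along every stratum vanish, and log canonicity follows by induction. To show that there are no other centres, we use the Lagrangian property of parabolic reductions and twisting by torus bundles. In characteristic $p$ we take iterated residues along the boundaries of spaces of Borel reductions until we reach an abelian variety.

The conical charts that we use are due to Friedman and Morgan \cite{FM1}. The residue argument is modeled on the proof of Mehta and Ramanathan \cite{MR} for Bott--Samelson varieties. It uses a small open part of Drinfeld's compactification \cite{BG}, and the spaces in it are relatives of the elliptic zastava of \cite{FMP}. Frobenius splittings of moduli spaces over Poisson surfaces are studied in \cite{Pe}. Our results concern strata and not the closures of individual leaves, and we do not prove (2) for $p=2$ or for other reductive groups.

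Section \ref{sec:charts} introduces the charts and the theta divisors. Sections \ref{sec:lc} and \ref{sec:frob} treat characteristic zero and characteristic $p$; they are independent of each other. Section \ref{sec:examples} gives examples in ranks two and three, and Section \ref{sec:FO} deals with the Feigin--Odesskii spaces.

\paragraph{Notations:} We fix a trivialization of $\omega_C$, a maximal torus $T\subset G$ and opposite Borel subgroups $B,B^-$ containing it. If $\cE$ is an $H$-bundle and $M$ is an $H$-module, the associated vector bundle is written $M_\cE$, or just $M$. Local properties of stacks are tested on smooth charts. We abbreviate ``log canonical'' to lc.

\section{Strata, conical charts and theta divisors}\label{sec:charts}

In this section we show that $\Bun_G$ is a cone along each stratum, and we compute the degree of a theta function on this cone. The characteristic is arbitrary unless stated otherwise.

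\subsection{The stratification}

An HN type $\mu$ consists of a standard parabolic $P=LU$ and a component of $\Bun_L$ whose slope is positive on the roots of $U$. It is \emph{unstable} if $P\ne G$. Let $\cL_\mu$ be the semistable locus of this component; it is smooth, irreducible and quasi-compact. Let $\cS_\mu\subset\Bun_G$ be the locus of bundles whose canonical reduction has type $\mu$. We use the following standard facts (see \cite{Be,RR,Sc}, and \cite[Sec.\ 2.3]{Da} for genus one).
\begin{enumerate}
\item[(a)] If $\cE\in\cL_\mu$ and the connected center of $L$ acts on $M$ by a character, then $M_\cE$ is semistable. Over $\CC$, a bundle is semistable if and only if its adjoint bundle is.
\item[(b)] $\cS_\mu$ is a smooth irreducible locally closed substack, with normal spaces $H^1(\fg/\fp)$. Each of its points is induced from a point of $\cL_\mu$.
\item[(c)] The types are partially ordered, with finitely many below any given one, and $\ov{\cS}_\nu$ can meet $\cS_\mu$ only if $\nu\le\mu$.
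\end{enumerate}

Fix an unstable type $\mu$, and a cocharacter $\lambda$ of the center of $L$ which is a positive multiple of its slope. Let $\fg=\bigoplus\fg_j$ be the grading defined by $\lambda$. For $\cE\in\cL_\mu$ and $j>0$, a nonzero $(\fg_j)_\cE$ is semistable of positive degree $c_j$, and $(\fg_{-j})_\cE$ is semistable of degree $-c_j$. Set
\[
c=\sum_{j>0}c_j=\operatorname{codim}\cS_\mu,\qquad w=\sum_{j>0}jc_j .
\]

\subsection{Conical charts}

Let $P^-=LU^-$ be the opposite parabolic, and let $\cN_\mu$ be the stack of $P^-$-bundles whose $L$-bundle lies in $\cL_\mu$. We have maps
\[
\gr:\cN_\mu\to\cL_\mu,\qquad q:\cN_\mu\to\Bun_G .
\]
Induction from $L$ gives a section of $\gr$, called the zero section. Denote its complement by $\cN_\mu^\circ$. For a smooth map $S\to\cL_\mu$ from a scheme, put $N_S=S\times_{\cL_\mu}\cN_\mu$. The automorphisms $\lambda(t)$ define a $\GG_m$-action on $N_S$, and $N_S\to\cN_\mu$ factors through $[N_S/\GG_m]$.

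\begin{lemma}[{cf.\ \cite{FM1}}]\label{lem:chart}
The map $q$ is smooth. Locally on $S$ we have $N_S\cong S\times\AA^c$ equivariantly, where $c_j$ of the coordinates have degree $j$. The zero section equals $q^{-1}(\cS_\mu)$, and $q(\cN_\mu^\circ)\subset\bigcup_{\nu<\mu}\cS_\nu$.
\end{lemma}

\begin{proof}
The bundle $\fg/\fp^-$ is filtered by semistable bundles of positive degree. So $H^1(\fg/\fp^-)=0$ and $q$ is smooth.

The stack $N_S$ classifies torsors under the twist of $U^-$ by the given family of $L$-bundles. This group has a central filtration with quotients $\fg_{-j}$, and $H^0(\fg_{-j})=0$. Hence $N_S\to S$ is a tower of equivariant torsors under the vector bundles with fibers $H^1(\fg_{-j})$, of ranks $c_j$. Over an affine base such torsors are equivariantly trivial. This gives the coordinates.

The preimage of $\cS_\mu$ in $N_S$ is smooth of codimension $c$, so the zero section is open in it. It is also $\GG_m$-stable, and the closure of every orbit meets the zero section. Hence it equals the zero section. The last assertion follows from (c).
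\end{proof}

\subsection{Theta divisors}

For $\xi\in\Pic^0(C)$ the perfect complex $R\Gamma(C,\fg\otimes\xi)$ on $\Bun_G$ has rank zero. So the line bundle $\cD_\xi=\det R\Gamma(\fg\otimes\xi)^{-1}$ has a canonical section $\theta_\xi$, which vanishes where $H^0(\fg\otimes\xi)\ne0$. We write $\cD=\cD_{\cO}$.

\begin{lemma}\label{lem:degree}
In a homogeneous trivialization over $S\times\AA^c$, every section of $\cD_\xi$ on $\Bun_G$ becomes a homogeneous function of degree $2w$.
\end{lemma}

\begin{proof}
At a point of the zero section, $\lambda$ acts on $\det R\Gamma(\fg\otimes\xi)$ with weight $\sum_{j}j\deg\fg_j=2w$. So locally on $S$ the pull-back of $\cD_\xi$ has a generator of weight $-2w$. A section that comes from $\Bun_G$ is invariant.
\end{proof}

Now let $k=\CC$ and fix a component $\cB$ of $\Bun_G$. A \emph{theta boundary} is a $\QQ$-divisor
\[
\Delta=\frac1{2m}\sum_{i=1}^m\divis\theta_{\xi_i},\qquad \theta_{\xi_i}\not\equiv0\ \text{ on }\cB,
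\]
such that $(\cB^{ss},\Delta)$ is Kawamata log terminal.

\begin{lemma}\label{lem:boundary}
Theta boundaries exist.
\end{lemma}

\begin{proof}
For $\cE\in\cB^{ss}$ the bundle $\fg_\cE$ is semistable of degree zero, so $\theta_\xi(\cE)=0$ for at most $\dim G$ values of $\xi$. In particular $\theta_\xi\not\equiv0$ for $\xi$ in a dense open subset of $\Pic^0(C)$. Since $\cB^{ss}$ is quasi-compact, the multiplicities of these $\theta_\xi$ at points of $\cB^{ss}$ are bounded by a constant $M$. Choose distinct $\xi_1,\dots,\xi_m$ in this subset with $2m>M\dim G$. Then $\Delta$ has multiplicity less than $1$ at every point of the smooth stack $\cB^{ss}$.
\end{proof}

\section{Log canonical centres}\label{sec:lc}

Throughout this section $k=\CC$, and $\Delta$ is a theta boundary on $\cB$. Under a smooth morphism an lc pair pulls back to an lc pair, whose centres are the components of the preimages of the centres. So these notions make sense on stacks. We will quote the following results.

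\begin{theorem}\label{thm:known}
Let $(X,\Gamma)$ be an lc pair and let $Z$ be a reduced union of lc centres.
\begin{enumerate}
\item[(i)] The intersection of two lc centres is a union of lc centres \cite[Thm.\ 9.1]{Fu}.
\item[(ii)] $Z$ is Du Bois, and in particular seminormal \cite[Thm.\ 1.4]{KK}.
\item[(iii)] If $X$ is projective and $A$ is a line bundle with $A-K_X-\Gamma$ ample, then $H^i(X,I_Z\otimes A)=H^i(Z,A)=0$ for $i>0$ \cite{Am}, \cite[Thm.\ 11.1]{Fu}.
\end{enumerate}
\end{theorem}

\subsection{Cones}

\begin{lemma}\label{lem:cone}
Let $S$ be a smooth variety and $N=S\times\AA^c$, where the coordinates have positive degrees with sum $w$. Put $N^\circ=N\setminus S$. Let $\Gamma=\sum a_i\divis f_i$, where $a_i>0$, the $f_i$ are homogeneous and $\sum a_i\deg f_i=w$. If $(N^\circ,\Gamma)$ is lc, then $(N,\Gamma)$ is lc. Its centres contained in $S$ are $S$ itself and the projections to $S$ of the centres of $(N^\circ,\Gamma)$.
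\end{lemma}

\begin{proof}
Consider the weighted blow-up, as a smooth Deligne--Mumford stack:
\[
b:\widetilde N=[(N^\circ\times\AA^1)/\GG_m]\to N,\qquad b(x,t)=t\cdot x .
\]
The Jacobian of $b$ vanishes to order $w-1$ along the exceptional divisor $F=\{t=0\}$, and $b^*f_i=t^{\deg f_i}f_i$. Thus $b^*(K_N+\Gamma)=K_{\widetilde N}+F+\widetilde\Gamma$, where $\widetilde\Gamma$ is the strict transform. Since $b$ is proper and birational, it suffices to examine $(\widetilde N,F+\widetilde\Gamma)$. Its pull-back to $N^\circ\times\AA^1$ is the product of the pairs $(N^\circ,\Gamma)$ and $(\AA^1,0)$, where $0$ is the origin with coefficient one. This product is lc. Its centres are $N^\circ\times0$, $Y\times0$ and $Y\times\AA^1$, where $Y$ runs over the centres of $(N^\circ,\Gamma)$. Now take images under $b$.
\end{proof}

\subsection{Every centre dominates the vertex}

The next lemma is a form of the statement that $\Bun_{P^-}\to\Bun_G\times\Bun_L$ is Lagrangian.

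\begin{lemma}\label{lem:lagr}
Let $y\in\cN_\mu$ be a point with $q(y)\in\cS_\nu$. Assume that all global sections of $\fl_{\gr(y)}$ are pointwise semisimple. Then $\gr:q^{-1}(\cS_\nu)\to\cL_\mu$ is smooth at $y$.
\end{lemma}

\begin{proof}
Let $\fu'\subset\fp'\subset\fg_y$ be the subbundles given by the canonical reduction of $q(y)$. The stack $q^{-1}(\cS_\nu)$ is smooth, and its tangent space at $y$ is the kernel of $H^1(\fp^-)\to H^1(\fg/\fp')$. So it is enough to show that
\[
H^1(\fp^-)\to H^1(\fg/\fp')\oplus H^1(\fl)
\]
is surjective. By Serre duality and an invariant form on $\fg$, the dual map is
\[
H^0(\fu')\oplus H^0(\fp^-/\fu^-)\to H^0(\fg/\fu^-).
\]
Let $(a,b)$ lie in its kernel. Then $a$ is a section of $\fp^-$ with image $-b$ in $\fl$. As $a$ is pointwise nilpotent, so is $b$. Hence $b=0$, and then $a\in H^0(\fu^-)=0$.
\end{proof}

\begin{prop}\label{prop:dominant}
Let $\mu$ be an unstable type occurring in $\cB$. Assume that $\Delta$ is lc on the open substack $\bigcup_{\nu<\mu}\cS_\nu$, and that its centres there are the closures of the unstable strata. Then every lc centre $\cY$ of $(\cN_\mu^\circ,q^*\Delta)$ maps onto $\cL_\mu$.
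\end{prop}

\begin{proof}
By assumption, the centres in $\cN_\mu^\circ$ are the closures of the connected components of the stacks $q^{-1}(\cS_\nu)$, for unstable $\nu<\mu$. The image $\gr(\cY)$ is closed, because $(N_S\setminus S)/\GG_m$ is projective over $S$. We must show that it is dense.

\emph{Step 1: a point with a large stabilizer.} Every semistable bundle degenerates isotrivially to a polystable one \cite{Ra}. So $\gr(\cY)$ contains a bundle $\cE$ with reductive automorphism group. Let $T_\cE$ be a maximal torus of $\Aut(\cE)$; it contains the image of $\lambda$. The fiber of $\cY$ over $\cE$ is a nonempty closed $T_\cE$-stable subset of $\AA^c\setminus0$. By Borel's fixed point theorem, $T_\cE$ fixes a point of its quotient by $\lambda$. Let $y\in\cY$ lie over this point, and let $T'$ be the identity component of its stabilizer in $T_\cE$. Then
\[
T'\subset\Aut(y),\qquad T_\cE=T'\cdot\lambda(\GG_m).
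\]

\emph{Step 2: passing to the stratum of $y$.} Let $q(y)\in\cS_\nu$. The type $\nu$ is unstable, since $\cY$ lies over the unstable locus. Let $\cY'$ be the connected component of $q^{-1}(\cS_\nu)$ through $y$. We claim that $\cY'\subset\cY$. By Theorem \ref{thm:known}(i) there is a centre through $y$ contained in $\cY\cap\ov{\cY'}$. It is the closure of a component of some $q^{-1}(\cS_{\nu'})$. By (c) we have both $\nu\le\nu'$ and $\nu'\le\nu$. So this centre is $\ov{\cY'}$, and the claim follows.

\emph{Step 3: twisting.} For a $T'$-bundle $\tau$ of degree zero on $C$, let $y_\tau=(\tau\times_Cy)/T'$ be the twist of the $P^-$-bundle $y$. On an associated vector bundle, twisting tensors the summand of $T'$-weight $\chi$ with the degree zero line bundle $\chi(\tau)$. By (a) it therefore preserves semistability of Levi bundles. Since $T'$ preserves the canonical reduction of $q(y)$, twisting also preserves the type $\nu$. The bundles $\tau$ form a connected family, so $y_\tau\in\cY'$ for all $\tau$.

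Write $\fl_\cE=\bigoplus_\chi\fl_\chi$ according to the weights of $T'$. Each summand is semistable of degree zero. For general $\tau$ we thus have $H^0(\fl_\chi\otimes\chi(\tau))=0$ for all $\chi\ne0$, and so
\[
H^0(\fl_{\gr(y_\tau)})=H^0(\fl_\cE)^{T'}=H^0(\fl_\cE)^{T_\cE}=\operatorname{Lie}T_\cE .
\]
Here we used that $\lambda$ is central in $L$ and that $\Aut(\cE)$ is reductive. These sections are pointwise semisimple. By Lemma \ref{lem:lagr}, the map $\cY'\to\cL_\mu$ is smooth at $y_\tau$. As $\cL_\mu$ is irreducible, the image is dense.
\end{proof}

\subsection{Classification of the centres}

\begin{theorem}\label{thm:lc}
For every theta boundary $\Delta$, the pair $(\cB,\Delta)$ is log canonical. Its lc centres are exactly the closures of the unstable HN strata.
\end{theorem}

\begin{proof}
We prove by induction on $\mu$ that the pair is lc along $\cS_\mu$ and that, for unstable $\mu$, the stratum $\cS_\mu$ contains the generic point of exactly one centre, namely $\ov\cS_\mu$. The semistable stratum contains no such point, and the pair is lc on it, by the definition of a theta boundary.

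Let $\mu$ be unstable. By Lemma \ref{lem:chart} and induction, $q^*\Delta$ is lc on $\cN^\circ_\mu$. By Lemma \ref{lem:degree}, on a chart $S\times\AA^c$ it is a combination of divisors of homogeneous functions, of total degree $\frac1{2m}\cdot m\cdot2w=w$. Lemma \ref{lem:cone} shows that it is lc on the whole chart and that $S$ is a centre. Any other centre inside $S$ is the projection of a centre of the complement. Such a centre dominates $S$, by Proposition \ref{prop:dominant} and generic flatness. Hence $S$ is the only centre contained in $S$. By (b) the zero sections of these charts cover $\cS_\mu$, which completes the induction.
\end{proof}

\begin{corollary}\label{cor:DB}
Every reduced closed union of HN strata in $\Bun_G$ is Du Bois and seminormal. The scheme-theoretic intersection of two such unions is reduced.
\end{corollary}

\begin{proof}
Inside $\cB$ such a union is either the whole smooth stack or a locally finite union of centres. So the first assertion follows from Theorem \ref{thm:known}(ii). For the second, glue $Z_1$ and $Z_2$ along $(Z_1\cap Z_2)_{\rm red}$. The result is reduced and maps to $Z_1\cup Z_2$ by a finite bijection which induces isomorphisms of residue fields. By seminormality this map is an isomorphism, which means that $Z_1\cap Z_2$ is reduced.
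\end{proof}

\begin{remark}\label{rem:FM}
Theorems \ref{thm:lc} and \ref{thm:known}(i) recover the result of \cite{FM2} that the closure of a stratum is a union of strata. Indeed, let $\ov\cS_\nu$ meet $\cS_\mu$, with $\nu$ unstable. A centre contained in $\ov\cS_\nu\cap\ov\cS_\mu$ and meeting $\cS_\mu$ has to be $\ov\cS_\mu$, by (c).
\end{remark}

\section{Frobenius splitting}\label{sec:frob}

In this section $\operatorname{char}k=p>2$ and $C$ is ordinary. Until Section \ref{sec:splitproof} the group $G$ is simply connected and semisimple, of rank $l$.

\subsection{Recollections}\label{sec:fedder}

We refer to \cite[Ch.\ 1]{BK} and \cite{Fe}. On a smooth scheme $X$, a section $\sigma$ of $\omega_X^{1-p}$ defines a map $\phi_\sigma:F_*\cO_X\to\cO_X$. It is a splitting if $\phi_\sigma(1)=1$. This construction has the following properties.
\begin{enumerate}
\item[(F1)] It commutes with \'etale pull-back, and $\phi_{\sigma\boxtimes\sigma'}(1)=\phi_\sigma(1)\phi_{\sigma'}(1)$.
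\item[(F2)] Let $F\subset X$ be a smooth divisor and let $\sigma$ be a section of $\omega_X(F)^{1-p}$. Then $\phi_\sigma$ induces on $F$ the map attached to the restriction $\sigma|_F\in H^0(\omega_F^{1-p})$.
\item[(F3)] As $C$ is ordinary, there is a section $\sigma_C$ of $\omega_C^{1-p}$ with $\phi_{\sigma_C}(1)=1$.
\end{enumerate}
Let $\Gamma$ be an effective divisor with local equation $g$. We say that $\Gamma$ is \emph{splitting} if $g\notin\fm_x^{[p]}$ at every closed point $x$. This holds for $\Gamma=\divis\sigma$ when $\phi_\sigma(1)$ is a nonzero constant. We say that $\Gamma$ \emph{preserves} a reduced subscheme with ideal $I$ if $gI\subset I^{[p]}$. Both conditions are local in the smooth topology. The second can be checked at the generic points of the subscheme, since $I$ and $I^{[p]}$ have the same associated primes.

By Fedder's criterion, $\phi_\sigma$ is compatible with a subscheme if and only if $\divis\sigma$ preserves it. Moreover, if $X$ is affine and $\Gamma$ is splitting, then there is a splitting $\phi_\sigma$ with $\divis\sigma\ge\Gamma$.

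\subsection{The discriminant}

For $d\in X_*(T)$ let $\pi_d:\Bun_B^d\to\Bun_G$ be the induction map from the stack of $B$-bundles of degree $d$. It is a representable map of smooth irreducible stacks, with relative tangent complex $R\Gamma(\fg/\fb)$. Let $\omega_d=\det R\Gamma(\fg/\fb)^{-1}$ be its relative canonical bundle. We filter $\fg$ by the root line bundles $\cE_\beta$ and $l$ trivial ones. By Serre duality $\det R\Gamma(\cE_\beta)\cong\det R\Gamma(\cE_{-\beta})$, so that
\begin{equation}\label{eq:square}
\omega_d^{2}\cong\pi_d^*\cD .
\end{equation}
Every $B$-bundle degenerates isotrivially to its associated $T$-bundle, and global functions on $\Bun_T^d$ are constant. Hence global functions on $\Bun_B^d$ and on $\Bun_B^d\times C$ are constant. In particular, \eqref{eq:square} is unique up to a scalar.

Take $d=0$. The Jacobian of $\pi_0$ is the canonical section of $\omega_0$. Its divisor is $R=\sum_{\beta>0}\{\cE_\beta\cong\cO\}$, so $\pi_0$ is generically \'etale and dominant (cf.\ \cite{BN}). The section $\pi_0^*\theta_\xi$ is the product of the canonical sections attached to $\cE_\beta\otimes\xi$, for all roots $\beta$, and to $l$ copies of $\xi$. It follows that $\theta_\xi$, viewed as a section over $\Bun_G\times\Pic^0(C)$, vanishes to order exactly $l$ along $\xi=\cO$. Its leading coefficient is a section
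\[
\disc\in H^0(\Bun_G,\cD),\qquad \divis(\pi_0^*\disc)=2R .
\]
We will show that the divisor $\Gamma=\frac{p-1}2\divis(\disc)$ is splitting.

\subsection{Residues on spaces of Borel reductions}

Fix a strictly dominant $\mu\in X_*(T)$; this is an HN type with $P=B$. Let $J\cong C^l$ be the coarse moduli space of $T$-bundles of degree $\mu$. A Poincar\'e bundle gives a smooth surjection $J\to\cL_\mu$. Put $N=N_J$. The relative tangent spaces of $N\to J$ are $H^1(\fn^-)$, where $\fn^-$ is the nilradical of $\fb^-$. As in \eqref{eq:square}, we get an equivariant isomorphism
\begin{equation}\label{eq:chartsquare}
\omega_N^{-2}\cong q^*\cD .
\end{equation}
Thus $\sigma=\disc^{(p-1)/2}$ is a $\GG_m$-invariant section of $\omega_N^{1-p}$. The function $\phi_\sigma(1)$ has degree zero, so it comes from $J$. It is therefore a constant, which we call $a$.

\begin{prop}\label{prop:hasse}
We have $a\ne0$.
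\end{prop}

For $d\in X_*(T)$ put $N^d=N\times_{\Bun_G}\Bun_B^d$. This is a scheme which is smooth over $\Bun_B^d$, and it has pure dimension $l+\langle2\rho,\mu-d\rangle$. We have $\omega_{N^d}=\omega_N\otimes\omega_d$. So \eqref{eq:square} and \eqref{eq:chartsquare} trivialize $\omega_{N^d}^2$, and they give a nowhere vanishing section $\sigma_d$ of $\omega_{N^d}^{1-p}$, well defined up to a scalar. Let us call $d$ \emph{good} if $\sigma_d$ can be scaled so that $\phi_{\sigma_d}(1)=a$.

\begin{lemma}\label{lem:step}
If $d$ is good and $\alpha$ is a simple root, then $d+\alpha^\vee$ is good.
\end{lemma}

\begin{proof}
Let $P_\alpha\supset B$ be the minimal parabolic attached to $\alpha$. The two-dimensional representation of its Levi subgroup with highest weight $\varpi_\alpha$ associates to a $P_\alpha$-bundle a rank two bundle $V$. Reductions to $B$ are the line subbundles of $V$.

Let $\cQ$ be the stack of pairs consisting of a $P_\alpha$-bundle, in the component determined by $d$, and an invertible subsheaf $M\subset V$ of degree $\langle\varpi_\alpha,d\rangle$, such that the torsion of $V/M$ has length at most one. The open locus where there is no torsion is $\Bun_B^d$. Saturation identifies the complement with
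\[
\partial=\Bun_B^{d+\alpha^\vee}\times C .
\]

We check that $\cQ$ is smooth and that $\partial$ is a smooth divisor in it. The construction depends only on the $\PP^1$-bundle $\PP V$. The map $\Bun_{P_\alpha}\to\Bun_{\PGL_2}$ is smooth, since $\fp_\alpha\to\mathfrak{pgl}_2$ is onto for $p>2$. The map $\Bun_{\GL_2}\to\Bun_{\PGL_2}$ is smooth and surjective. So it suffices to treat the stack of all pairs $M\subset V$ as above. It is smooth over the stack of pairs $(M,V/M)$. In the smooth stack of coherent sheaves of rank one, the sheaves $\cO_x\oplus M'$, with $M'$ invertible, form a smooth divisor. This proves the assertion. The normal space to $\partial$ is $\Ext^1(\cO_x,M')$. At a point of $\partial$ induced from a $T$-bundle, $T$ acts on it by $-\alpha$. Hence no nonzero power of the normal bundle is trivial.

Consider the line bundle
\[
\Lambda=\big(\omega_{\cQ/\Bun_G}(\partial)\big)^{2}\otimes\cD^{-1}.
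\]
By \eqref{eq:square} it is trivialized away from $\partial$, and this trivialization has divisor $e\partial$ for some integer $e$. By adjunction, $\Lambda|_\partial=(\omega_{d+\alpha^\vee}\boxtimes\omega_C)^2\otimes\cD^{-1}$, which is trivial. So $e=0$, and the trivialization extends over $\cQ$. Since functions on $\partial$ are constant, its restriction to $\partial$ agrees up to a scalar with the one given by \eqref{eq:square} for $d+\alpha^\vee$.

Now pull back along the smooth map $N\to\Bun_G$. We get a smooth scheme $Q$, which is the disjoint union of the dense open subset $N^d$ and the smooth divisor $F=N^{d+\alpha^\vee}\times C$. The section $\sigma_d$ extends to a generator of $\omega_Q(F)^{1-p}$. Its restriction to $F$ is $\sigma_{d+\alpha^\vee}\boxtimes\sigma_C$, for a suitable scaling of $\sigma_{d+\alpha^\vee}$. By density $\phi_{\sigma_d}(1)=a$ on all of $Q$. Properties (F1)--(F3) now give $\phi_{\sigma_{d+\alpha^\vee}}(1)=a$.
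\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hasse}]
The map $N^0\to N$ is \'etale on a dense open subset, and its Jacobian has divisor $R$. The pull-back of $\sigma$ is $(\disc/\mathrm{Jac}^2)^{(p-1)/2}$, which is a nonzero multiple of $\sigma_0$. So $0$ is good, by (F1).

Since $G$ is simply connected, the dominant cocharacter $\mu$ is a sum of simple coroots. By Lemma \ref{lem:step}, $\mu$ is good. The smooth scheme $N^\mu$ has dimension $l$. It contains $J$, embedded as the zero section with its canonical reduction, so $J$ is a connected component of $N^\mu$. On $J\cong C^l$ the section $\sigma_\mu$ is a nonzero multiple of $\sigma_C^{\boxtimes l}$. Therefore $a=\phi_{\sigma_\mu}(1)\ne0$.
\end{proof}

\subsection{Compatibility with the strata}\label{sec:splitproof}

\begin{theorem}\label{thm:split}
Let $G$ be simply connected semisimple or $\GL_r$, and let $X$ be an affine scheme of finite type with a smooth map to $\Bun_G$. Then $X$ has a Frobenius splitting compatible with the preimages of all $\ov\cS_\nu$.
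\end{theorem}

\begin{proof}
First let $G$ be simply connected. By \cite[Prop.\ 3]{DS}, every $G$-bundle has a reduction to $B^-$ of strictly dominant degree. So the charts $N$ above cover $\Bun_G$, and Proposition \ref{prop:hasse} shows that $\Gamma$ is splitting.

Next, $\Gamma$ preserves $\ov\cS_\nu$ for every unstable $\nu$. This can be checked generically, hence in the charts $S\times\AA^c$ attached to $\nu$. There the ideal of the stratum is $I=(x_1,\dots,x_c)$. By Lemma \ref{lem:degree}, the equation $g$ of $\Gamma$ is homogeneous of degree $(p-1)w=\deg(x_1\cdots x_c)^{p-1}$. A monomial of larger degree is divisible by some $x_i^p$, so $gI\subset I^{[p]}$. The theorem follows from Section \ref{sec:fedder}.

Now let $G=\GL_r$, and let $V$ be the family of bundles over $X$, which we may assume connected. After a twist by a line bundle, all HN slopes in the family are positive. Let $X'\to X$ be the vector bundle of extensions of $V$ by $\det V^{-1}$. It is smooth over $\Bun_{\SL_{r+1}}$, because $\Ext^1(\det V^{-1},V)=0$. Choose a splitting of $X'$ as above.

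Let $X_\nu\subset X$ be the locus of type $\nu$, and let $\nu'$ be the type of $V\oplus\det V^{-1}$ on it. The codimension of $\cS_{\nu'}$ is that of $\cS_\nu$ plus the rank of $X'\to X$. So $\ov X_\nu$, placed in the zero section, is a union of irreducible components of the preimage of $\ov\cS_{\nu'}$. Components of a compatibly split subscheme are compatibly split. For the semistable type this shows that the splitting restricts to $X$. For the other types it gives the required compatibility.
\end{proof}

\section{Ranks two and three}\label{sec:examples}

The following examples show that the conclusions cannot be strengthened to the ones familiar from genus zero.

\subsection{Cones over elliptic curves}

Let $G=\GL_2$, and let $\mu$ be the type of $L_1\oplus L_0$, where $\deg L_1-\deg L_0=n\ge3$. The fiber of the chart is $\Ext^1(L_1,L_0)$. The extensions containing a line subsheaf of degree $\deg L_1-1$ form the cone over an elliptic normal curve of degree $n$. So the closure of the next stratum has a simple elliptic singularity, which is not rational. In characteristic $p$ this cone is Frobenius split only if $C$ is ordinary, so that hypothesis is necessary in Theorem \ref{thm:split}. The remaining strata give cones over the higher secant varieties, for which Corollary \ref{cor:DB} is contained in \cite{ENP}.

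\subsection{A closure which is not normal}

Let $G=\GL_3$, and consider $L_1\oplus L_2\oplus M$ with $\deg L_i=1$, $L_1\not\cong L_2$ and $\deg M=-2$. As $S$ we can take a space of such triples. The fiber of the chart is
\[
\Ext^1(L_1,M)\oplus\Ext^1(L_2,M)=\AA^3\oplus\AA^3 .
\]
Let $\nu$ be the type whose factors have (rank, degree) equal to $(1,1)$ and $(2,-1)$. A bundle in $\ov\cS_\nu$ has a line subsheaf of degree $1$. In our chart such a subsheaf maps isomorphically onto $L_1$ or $L_2$, so one of the two extension classes vanishes. Conversely, if one class vanishes and the other is general, the bundle has type $\nu$. Thus the transversal slice to $\ov\cS_\nu$ is the union of two copies of $\AA^3$ meeting at a point. It is neither normal nor Cohen--Macaulay.

\section{Application to Feigin--Odesskii Poisson structures}\label{sec:FO}

Let $V_0,V_1$ be stable bundles, where $V_1$ has the larger slope. Put
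\[
X=\PP\Ext^1(V_1,V_0)\cong\PP^{n-1}.
\]
A point of $X$ defines an extension $V$, of rank $r$ say. The symplectic leaves of the Feigin--Odesskii bracket are the components of the loci where $V$ is fixed \cite{FO,HP1}. Let $X_\nu$ be the locus where $V$ has type $\nu$. By a \emph{closed union of strata} in $X$ we mean the reduced preimage of a closed union of strata in $\Bun_{\GL_r}$.

\subsection{Global results}

\begin{theorem}\label{thm:FO}
Let $Z\subset X$ be a closed union of strata.
\begin{enumerate}
\item[(1)] Let $k=\CC$. The map $X\to\Bun_{\PGL_r}$ is smooth. The pull-back $\Delta$ of a theta boundary is lc and satisfies $K_X+\Delta\sim_\QQ0$. Its centres are the components of the $\ov X_\nu$ with $\nu$ unstable.
\item[(2)] Let $p>2$ and let $C$ be ordinary. Then $X$ has a Frobenius splitting compatible with all $Z$.
\item[(3)] In both cases $H^i(X,I_Z(m))=H^i(Z,\cO_Z(m))=0$ for $i,m>0$. In particular, $H^0(X,\cO(m))\to H^0(Z,\cO(m))$ is onto for $m>0$, and the ideal of a nonempty $Z$ is $(\dim Z+2)$-regular.
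\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Serre duality, smoothness means that a traceless endomorphism $f$ of $V$ preserving $V_0$ is zero. Such an $f$ acts by scalars on $V_0$ and $V_1$. The scalars are equal because the extension is not split, and hence they vanish. So $f\in\Hom(V_1,V_0)=0$.

The space $\Ext^1(V_1,V_0)$ is a fiber of the chart for the type of $V_1\oplus V_0$, and all its coordinates have the same weight. By Lemma \ref{lem:degree} each $\theta_\xi$ is a form of degree $2n$, so $\deg\Delta=n$. The rest follows from Theorem \ref{thm:lc}.

(2) Apply Theorem \ref{thm:split} to an affine chart $S\times\AA^n$ for the same type, with $\omega_S$ trivial. We get a polynomial $g$ in which the coefficient $h\in\cO(S)$ of $(x_1\cdots x_n)^{p-1}$ is nonzero, and which satisfies $gI\subset I^{[p]}$ for the ideal $I$ of every closed union of strata. These ideals are homogeneous, so we may replace $g$ by its component of degree $(p-1)n$. Restrict to the fiber over a point where $h\ne0$. The resulting form defines a splitting of $\PP^{n-1}$ compatible with the restrictions of all the $I$, which therefore define reduced subschemes.

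This proves (2) for one pair $(V_0,V_1)$ with the given ranks and degrees. Stable bundles are determined by their rank and determinant, and the two slopes are different. Hence translations and twists by $\Pic^0(C)$ act transitively on such pairs. They preserve HN types, so (2) holds for every pair.

(3) For $Z=X$ this is clear. Otherwise use Theorem \ref{thm:known}(iii) in case (1), and \cite[Thm.\ 1.2.8]{BK} in case (2). The regularity bound follows, because $H^i(I_Z(m))=H^i(\cO_X(m))$ for $i>\dim Z+1$.
\end{proof}

\begin{remark}
Let $k=\CC$, and suppose that the rank and degree of $V$ are coprime, so that there is an open symplectic leaf. The semistable locus in the relevant component of $\Bun_{\PGL_r}$ is a single point. So $\Delta$ is supported on the complement of the open leaf, and it is reduced because its components are centres. Thus the entire HN stratification is determined by the singularities of the hypersurface on which the bracket degenerates.
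\end{remark}

\begin{remark}
By \cite[Thm.\ 5.1, Cor.\ 5.2]{HP2}, an autoequivalence identifies $M(E,D)$ with a space $X$ as above. The open stratum becomes the regular part studied there. The other strata are the loci of non-injective $\phi$ on which $\ker\phi$ and $\operatorname{coker}\phi$ have fixed HN types. Theorem \ref{thm:FO} applies to all of them. In Sklyanin's example $X=\PP^3$, the only centre is the quartic elliptic curve, and $\Delta$ is a combination of quadrics through it.
\end{remark}

\subsection{Hilbert functions}

Let $k=\CC$. Let $\nu$ be a type whose factors have classes $v_1,\dots,v_s$, each class being a pair (rank, degree). Let $f_\nu:F_\nu\to X$ be the projective scheme of filtrations of $V$ by subsheaves with subquotients of these classes. Let $\partial F_\nu$ be the reduced locus where some subquotient is not semistable. Put $\partial X_\nu=\ov X_\nu\setminus X_\nu$. For secant varieties, the first formula below is one of the main steps in \cite{ENP}.

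\begin{prop}\label{prop:quot}
The scheme $F_\nu$ is smooth, and $Rf_{\nu*}I_{\partial F_\nu}$ is the ideal sheaf of $\partial X_\nu$ in $\ov X_\nu$. For every closed union of strata $Z$ and every $m>0$, the degree $m$ part of the homogeneous coordinate ring of $Z$ has dimension
\[
\sum_{X_\nu\subset Z}\chi\big(F_\nu,\ I_{\partial F_\nu}\otimes f_\nu^*\cO(m)\big).
\]
\end{prop}

\begin{proof}
The first two assertions can be checked after replacing $X$ by $X\times\Pic^0(C)$ and twisting $V$. So we may assume that the map to $\Bun_{\GL_r}$ is smooth. The stack of filtered sheaves on a curve is smooth over the stack of their subquotients. Hence $F_\nu\to\prod\Coh_{v_i}$ is smooth, and $F_\nu$ is smooth.

A twist by an ample line bundle followed by the Fourier--Mukai transform identifies any quasi-compact open substack of $\Coh_{v_i}$ with an open substack of a stack of vector bundles, and it preserves semistability. By Theorem \ref{thm:lc}, $\partial F_\nu$ is therefore the union of the centres of an lc pair, namely the pull-back of a product of theta boundaries. So it is Du Bois. By Corollary \ref{cor:DB} and Remark \ref{rem:FM}, so are $\ov X_\nu$ and $\partial X_\nu$.

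A filtration with the given classes on a bundle of type $\nu$ is its HN filtration. Thus $f_\nu$ maps $F_\nu$ onto $\ov X_\nu$, it is an isomorphism over $X_\nu$, and $\partial F_\nu$ is the reduced preimage of $\partial X_\nu$. By the descent triangle for Du Bois complexes \cite[Prop.\ 4.11]{DB}, the functor $Rf_{\nu*}$ takes the cone of $\underline\Omega^0_{F_\nu}\to\underline\Omega^0_{\partial F_\nu}$ to the cone of $\underline\Omega^0_{\ov X_\nu}\to\underline\Omega^0_{\partial X_\nu}$. All four complexes are structure sheaves, which proves the formula for $Rf_{\nu*}I_{\partial F_\nu}$.

Return to the original $X$. Let $X_\nu$ be a stratum which is open in $Z$, and put $Z'=Z\setminus X_\nu$. The intersection $Z'\cap\ov X_\nu$ is reduced by Corollary \ref{cor:DB}. So the ideal of $Z'$ in $Z$ equals the ideal of $\partial X_\nu$ in $\ov X_\nu$. By induction, $\chi(Z,\cO(m))$ equals the displayed sum. By Theorem \ref{thm:FO}(3), this Euler characteristic is the required dimension.
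\end{proof}

\end{document}
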